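\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Equivariant Segre and Verlinde series]{Equivariant Segre and Verlinde Series for Quot Schemes of Points on $\C^2$ and $\C^4$}
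\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjectures of Bojko and Huang on the strong Segre symmetry for Quot schemes of points on $\C^2$ and $\C^4$, on the equivariant Segre--Verlinde correspondence for $\C^4$, and on vanishing in low rank. We also obtain a K-theoretic form of the symmetry and closed formulas for the leading terms of the fourfold series. The main tool is a contour integral for tautological integrals over noncommutative Quot schemes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equivariant Segre and Verlinde series}

Let $Y=\C^d$ with $d\in\{2,4\}$. Let a torus scale the coordinate functions with weights $\eps_1,\dots,\eps_d$. When $d=4$, we impose the Calabi--Yau condition $\eps_1+\dots+\eps_4=0$. Write $c_i=c_i(Y)$ for the equivariant Chern classes, and set
\[
C=\int_Yc_{d-1}(Y)=\frac{c_{d-1}}{c_d}.
\]
Let $E$ be a trivial bundle of rank $N\geq1$ with independent equivariant weights $m_1,\dots,m_N$. The scheme $\Quot_Y(E,n)$ parametrizes length $n$ quotients $E\twoheadrightarrow\mathcal F$. It carries a rank $n$ bundle $Q$ with fibers $H^0(\mathcal F)$. For a class
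\[
\alpha=\sum_b\delta_b\,e^{w_b}\cO_Y,\qquad\delta_b=\pm1,
\]
of rank $r=\sum\delta_b$ with independent weights $w_b$, the tautological class is $\alpha^{[n]}=\sum\delta_be^{w_b}Q$. The \emph{Segre} and \emph{Verlinde series} are
\begin{align*}
\cS_Y(E,\alpha;q)&=\sum_{n\geq0}q^n\int_{[\Quot_Y(E,n)]^{\vir}}s\big(\alpha^{[n]}\big),\\
\cV_Y(E,\alpha;q)&=\sum_{n\geq0}q^n\chi^{\vir}\big(\Quot_Y(E,n),\det\alpha^{[n]}\big).
\end{align*}
Their coefficients are expanded as sums of homogeneous rational functions of $\eps$, $m$ and $w$. For $d=4$, the series depend on orientations, and $\chi^{\vir}$ refers to the untwisted virtual structure sheaf of \cite{BH}. One choice of orientations, made in Section~\ref{secvir}, is used in all of our results.

Our first theorem is the \emph{strong Segre symmetry} conjectured by Bojko and Huang in \cite[Sections~1.2.3 and~1.3.1]{BH}. Throughout, $V$ denotes a trivial bundle of rank $r$ with weights $w_1,\dots,w_r$.

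\begin{Theorem}\label{symmetry}
For $Y=\C^2$ or $\C^4$ and all $N,r\geq1$,
\[
\cS_Y\big(E,V;(-1)^Nq\big)=\cS_Y\big(V,E;(-1)^rq\big).
\]
\end{Theorem}

The symmetry has a K-theoretic counterpart. Negative symmetric powers are understood to be zero.

\begin{Theorem}\label{ksymmetry}
For $Y=\C^2$ or $\C^4$ and all integers $j$, $k$ with $-r<k<N$,
\begin{multline*}
\chi^{\vir}\big(\Quot_Y(E,n),\Sym^{j+nk}V^{[n]}\otimes(\det Q)^{-k}\big)\\
=\chi^{\vir}\big(\Quot_Y(V,n),\Sym^{j}E^{[n]}\otimes(\det Q)^{k}\big).
\end{multline*}
\end{Theorem}

We next compute the leading terms of both series on $\C^4$. Let $\sigma_2(n)=\sum_{k\mid n}k^2$, let $\Res$ denote the sum of the residues at $x=m_1,\dots,m_N$, and set
\[
F_{\cS}(x)=\frac{\prod_b(1+x+w_b)^{-\delta_b}}{\prod_a(x-m_a)},\qquad
F_{\cV}(x)=\frac{e^{rx+c_1(\alpha)}}{\prod_a(1-e^{m_a-x})}.
\]
Part (c) below is the \emph{equivariant Segre--Verlinde correspondence} conjectured in \cite[Section~1.3.1]{BH}.

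\begin{Theorem}\label{correspondence}
Let $Y=\C^4$, and let $\alpha$ have any rank $r\in\Z$.
\begin{enumerate}
\item[(a)] We have
\begin{align*}
\log\cS_Y(E,\alpha;q)&=C\sum_{n\geq1}q^n\Big(\frac{\sigma_2(n)}{n^2}\Res F_{\cS}^n+O(\eps^2)\Big),\\
\log\cV_Y(E,\alpha;q)&=C\sum_{n\geq1}q^n\Big(\frac{\sigma_2(n)}{n^2}\Res F_{\cV}^n+O(\eps^2)\Big).
\end{align*}
Here $O(\eps^2)$ is a power series in $\eps,m,w$ lying in the ideal $(\eps_1,\dots,\eps_4)^2$.
\item[(b)] The degree $0$ parts of $\log\cS_Y(E,\alpha;q)$ and $\log\cV_Y(E,\alpha;(-1)^Nq)$ both equal
\begin{equation}\label{degzero}
-C\Big(c_1(\alpha)+\frac rNc_1(E)\Big)\sum_{n\geq1}\frac{\sigma_2(n)}n\binom{-nr-1}{nN-1}q^n.
\end{equation}
\item[(c)] The degree $0$ part of $\cS_Y(E,\alpha;q)-\cV_Y(E,\alpha;(-1)^Nq)$ has the form
\[
\sum_{n\geq2}\frac{\Phi_n}{(\eps_1\eps_2\eps_3\eps_4)^{n-2}}\,C^2q^n,
\]
where $\Phi_n$ is a homogeneous polynomial of degree $4n-6$.
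\end{enumerate}
\end{Theorem}

Finally, we obtain the low rank evaluations conjectured in \cite[Section~1.3.2]{BH}. Note that $\cS_Y(E,-V;q)$ is the series of integrals of $c(V^{[n]})$.

\begin{Theorem}\label{lowrank}
Let $Y=\C^2$ or $\C^4$.
\begin{enumerate}
\item[(a)] If $r\leq N-2$, then $\cS_Y(E,-V;q)=1$. If $r=N-1$, then $\cS_Y(E,-V;q)=e^{Cq}$.
\item[(b)] If $1\leq r\leq N-1$, then $\cV_Y(E,-V;q)=1$.
\end{enumerate}
\end{Theorem}

The conjectural identities for reduced invariants in \cite[Section~1.2.4]{BH} are treated in Section~\ref{secred}.

\subsection{Examples}

When $n=1$, the Quot scheme is $\mathbb P^{N-1}\times Y$. Both sides of Theorem~\ref{ksymmetry} are then the character of $\Sym^jE\otimes\Sym^{j+k}V$, multiplied by a factor depending only on $Y$.

For $E=\cO_Y$ and $\alpha=-L$ with $L$ a line bundle, \eqref{degzero} becomes $Cc_1(L)\log M(q)$, where
\[
M(q)=\prod_{k\geq1}(1-q^k)^{-k}=\exp\sum_{n\geq1}\frac{\sigma_2(n)}nq^n
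\]
is the MacMahon function. For $\alpha=L$, it becomes
\[
Cc_1(L)\Big({-q}+\frac{15}2q^2-\frac{100}3q^3+\cdots\Big).
\]

\subsection{Comparison with earlier results}

\subsubsection{Projective varieties}
For Hilbert schemes of points on projective surfaces, the Segre--Verlinde correspondence predicted by Johnson and by Marian, Oprea and Pandharipande is a theorem of G\"ottsche and Mellit \cite{GM}. Virtual correspondences and symmetries for Quot schemes on projective surfaces appear in \cite{AJLOP,B}. The paper \cite{B} also treats projective Calabi--Yau fourfolds, by wall-crossing. In these settings the invariants are numbers, while the equivariant invariants have components of every degree.

\subsubsection{Affine spaces}
For $\C^2$, Bojko and Huang \cite{BH} prove the analog of Theorem~\ref{correspondence}(c) and a weak form of Theorem~\ref{symmetry} by comparison with projective surfaces. They also establish the symmetry for certain terms of higher degree. No such comparison is available for $\C^4$, as toric Calabi--Yau fourfolds are never compact.

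Kool and Rennemo \cite{KR} prove the formula of Nekrasov and Piazzalunga \cite{NP}, which evaluates one particular tautological insertion on $\Quot_{\C^4}(E,n)$. By \cite{BH}, that formula implies the case $d=4$ of Theorem~\ref{lowrank}(a), so this case was already known. So was the case $d=2$, $N=1$. We use the construction of virtual classes in \cite{KR}, and we use the rank one formula to identify the constants $\sigma_2(n)/n^2$.

\subsubsection{Contour integrals}
Integrals like those in Section~\ref{seccontour} go back to Moore, Nekrasov and Shatashvili \cite{MNS}. They appear for $\C^4$ in \cite{NP}, and they are justified for framed sheaves on the plane in \cite{FM}. Evaluating such an integral on both sides of its contour is a familiar form of wall-crossing; see, for example, \cite{HYY}. The expansion of the logarithm in connected graphs was used by Nekrasov and Shatashvili \cite{NS}. The strategy of constraining a logarithm by its zeros and poles is taken from \cite{MNOP}.

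On $\C^4$, the contour integral requires $\re\eps_k>0$ for all $k$, which contradicts the Calabi--Yau condition. We therefore first extend the invariants away from the Calabi--Yau locus, in a way that creates no pole along it.

\subsection{Outline}

Section~\ref{secnc} constructs this extension and deduces Theorems~\ref{correspondence} and~\ref{lowrank}(a) from a structural result, Proposition~\ref{structure}. Section~\ref{seccontour} proves the integral formula, Proposition~\ref{contour}. Specializing it yields Theorems~\ref{symmetry}, \ref{ksymmetry} and~\ref{lowrank}(b), as well as Proposition~\ref{structure}.

\section{Virtual invariants from noncommutative Quot schemes}\label{secnc}

\subsection{Virtual classes}\label{secvir}

Write $E=W\otimes\cO_Y$, and let $U$ be the span of the coordinate functions $u_1,\dots,u_d$. Let $\widetilde T$ be the torus with independent weights $\eps,m,w$. Let $T\subset\widetilde T$ be the subtorus $\sum\eps_k=0$ if $d=4$, and let $T=\widetilde T$ if $d=2$.

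The \emph{noncommutative Quot scheme} $\cN_n=\cN_n(W)$ parametrizes $n$-dimensional vector spaces $Q$ with endomorphisms $X_1,\dots,X_d$ and a map $W\to Q$ whose image generates $Q$ under the $X_k$. It is smooth and connected, and
\[
T\cN_n=W^\vee\otimes Q+(U^\vee-1)\otimes\End Q.
\]
The commutators $[X_k,X_l]$ form a section $s$ of $\mathcal E=\End Q\otimes\wedge^2U^\vee$, with zero scheme $\Quot_Y(E,n)$.

Let $K\subset\wedge^2U$ be spanned by the vectors $u_k\wedge u_d$ with $k<d$. Its weights are
\[
\kappa_k=\eps_k+\eps_d.
\]
Set $\Ob=\End Q\otimes K^\vee$, and let $s'$ be the image of $s$ in $\Ob$. The zero scheme $Z(s')$ is the locus where $X_d$ commutes with every $X_k$.

If $d=2$, then $s'=s$, and $[\Quot_Y(E,n)]^{\vir}$ is the localized Euler class $e(\Ob,s')$.

If $d=4$, the trace and the wedge product give $\mathcal E$ a $T$-invariant quadratic form, for which $s$ is isotropic. Following \cite{KR}, the virtual class is the localized square root Euler class $\sqrt e(\mathcal E,s)$ of Oh and Thomas. Its localization is the usual signed sum over $N$-tuples of solid partitions. Thus an orientation of $\mathcal E$ determines a choice of signs in the sense of \cite{BH}.

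We use the following property of the construction in \cite[Section~3.2]{OT}. If $\Lambda\subset\mathcal E$ is a maximal isotropic subbundle and $\bar s$ is the induced section of $\mathcal E/\Lambda$, then the pushforward of $\sqrt e(\mathcal E,s)$ to $Z(\bar s)$ is $\pm e(\mathcal E/\Lambda,\bar s)$. The kernel of $\mathcal E\to\Ob$ is maximal isotropic, and we choose the orientation for which the sign is positive. For either value of $d$, we then have
\begin{equation}\label{push}
\iota_*[\Quot_Y(E,n)]^{\vir}=e(\Ob,s')\in A^T_*(Z(s')),
\end{equation}
where $\iota$ is the inclusion.

Set $P=(U^\vee-1-K^\vee)\otimes\End Q$. The virtual tangent class is $W^\vee\otimes Q+P$ if $d=2$, and is the sum of this class and its dual if $d=4$. In the latter case, the untwisted virtual structure sheaf of \cite{BH} is $\widehat\cO^{\vir}\otimes\det(W^\vee\otimes Q)^{1/2}$. In both cases, comparing the localization formulas in K-theory and cohomology at each fixed point gives
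\begin{equation}\label{RR}
\chi^{\vir}(\Quot_Y(E,n),\mathcal G)=\int_{[\Quot_Y(E,n)]^{\vir}}\ch(\mathcal G)\td(W^\vee\otimes Q)\,\hat A(P).
\end{equation}
Here $\hat A$ is the multiplicative class of $x/(e^{x/2}-e^{-x/2})$.

\subsection{Zeros and poles}

\begin{Lemma}\label{poles}
Let $\varphi$ be a polynomial in the Chern classes of $Q$, and set
\[
I=\int_{[\Quot_Y(E,n)]^{\vir}}\varphi,\qquad\widetilde I=\int_{\cN_n}e(\Ob)\,\varphi,
\]
where the first integral is $T$-equivariant and the second is $\widetilde T$-equivariant.
\begin{enumerate}
\item[(a)] The denominator of $\widetilde I$ is a product of linear forms in $\eps$, none of which vanishes identically on $\operatorname{Lie}T$. The restriction of $\widetilde I$ to $\operatorname{Lie}T$ is $I$.
\item[(b)] The function $I$ is symmetric in $\eps_1,\dots,\eps_d$ and lies in $c_{d-1}\cdot\Q[\eps,m][c_d^{-1}]$.
\end{enumerate}
\end{Lemma}

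\begin{proof}
Suppose that a scheme has a proper equivariant map to a representation $B$ with no zero weight. By pushing forward to $B$, we see that any equivariant integral over the scheme is a polynomial divided by $e(B)$. This description is compatible with restriction to a subtorus for which $B$ still has no zero weight.

The variety $\cN_n$ is projective over the affine cone whose coordinate ring is generated by the traces of words in $X_1,\dots,X_d$. Consider a point of $Z(s')$ at which the positive powers of $X_d$ and the nonempty words in $X_1,\dots,X_{d-1}$ are all traceless. These matrices are nilpotent. Since $X_d$ is central, every nonempty word in $X_1,\dots,X_d$ is then nilpotent, so the point lies over the vertex of the cone. A homogeneous map from an affine cone is finite if its zero fiber is the vertex. Hence finitely many of these particular traces define a proper map from $Z(s')$ to a representation.

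Up to sign, the weights of this representation are nonzero forms $j\eps_d$ and $\sum_{k<d}j_k\eps_k$. None vanishes on $\operatorname{Lie}T$. Since $\widetilde I$ is the integral of $\varphi$ against $e(\Ob,s')$, part~(a) follows from \eqref{push}.

Commutators are traceless, so $s$ is a section of the traceless summand $\mathcal E_0\subset\mathcal E$. Writing $\Ob=\Ob_0\oplus K^\vee$ accordingly, we have
\[
e(\Ob,s')=e(K^\vee)\,e(\Ob_0,s'),\qquad e(K^\vee)|_{\operatorname{Lie}T}=c_{d-1}.
\]
The $T$-equivariant class $e(\Ob_0,s')$ is pushed forward from $\Quot_Y(E,n)$. This is clear for $d=2$, and for $d=4$ it is the pushforward of $\pm\sqrt e(\mathcal E_0,s)$. On $\Quot_Y(E,n)$, the traces of the powers of the individual $X_k$ already define a proper map. Their weights are multiples of the $\eps_k$, so $I\in c_{d-1}\cdot\Q[\eps,m][c_d^{-1}]$.

Symmetry is clear for $d=2$. For $d=4$, the connected group $\mathrm{SL}(U)$ preserves the quadratic form, the section $s$ and the orientation, and its Weyl group permutes the $\eps_k$.
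\end{proof}

\subsection{Multiplicative insertions}

Let $x_1,\dots,x_n$ be the Chern roots of $Q$. For variables $\tau_1,\tau_2,\dots$, set
\[
f(x)=\exp\sum_{j\geq1}\tau_jx^j,\qquad F(x)=\frac{f(x)}{\prod_a(x-m_a)},
\]
and define
\[
Z_f(q)=\sum_{n\geq0}q^n\int_{[\Quot_Y(E,n)]^{\vir}}\prod_{i=1}^nf(x_i).
\]
Each homogeneous component of each coefficient is a polynomial in finitely many $\tau_j$.

\begin{Proposition}\label{structure}
We have $\log Z_f(q)=C\sum_{n\geq1}R_nq^n$, where $R_n$ is a power series in $\eps$ and $m$ with coefficients in $\Q[\tau]$, and $R_1=\Res F$. If $d=4$, then
\[
R_n=\frac{\sigma_2(n)}{n^2}\Res F^n+O(\eps^2).
\]
\end{Proposition}

The proof is given in Section~\ref{secconnected}. By specializing $\tau$ and rescaling $q$, we may apply the proposition to any invertible $f\in\Q[[x,m,w]]$.

\begin{proof}[Proof of Theorem~\ref{lowrank}(a)]
Take $f=\prod_b(1+x+w_b)$. The virtual dimension is $nN$, so the $q^n$-coefficients of $Z_f$ and $\log Z_f$ have no component of degree greater than $n(r-N)$. Since $C$ has degree $-1$, the power series $R_n$ has degree at most $1+n(r-N)$. For $r<N$ it therefore vanishes, unless $n=1$ and $r=N-1$. In that case, $R_1=\Res F=1$.
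\end{proof}

\begin{proof}[Proof of Theorem~\ref{correspondence}]
(a) The Segre series is $Z_f$ for $F=F_{\cS}$. By \eqref{RR}, the Verlinde series is obtained from $Z_f$ for $F=F_{\cV}$ by inserting $\hat A(P)$. We show that this insertion affects only the error term.

Put $p_j=\sum_ix_i^j$ for $j\geq0$. On $T$, we have
\[
\ch(P+P^\vee)=-\prod_{k=1}^4(1-e^{\eps_k})\sum_{i,j\geq0}\frac{(-1)^jp_ip_j}{i!\,j!}.
\]
The class $\log\hat A$ is a linear combination of even Chern characters. Hence
\[
\log\hat A(P)=c_4\sum_{i,j\geq0}h_{ij}\,p_ip_j
\]
for power series $h_{ij}$ in $\eps$ that do not depend on $n$. Let $\exp(CR(z))$ be the series obtained by inserting $\hat A(P)^z$ into $Z_f$, with $\tau$ generic. Write $\partial_0=q\,\partial/\partial q$ and $\partial_j=\partial/\partial\tau_j$. Since $\partial_j$ inserts $p_j$ and $c_4C=c_3$, we have
\begin{equation}\label{heat}
\frac{\partial R}{\partial z}=\sum_{i,j}h_{ij}\big(c_4\,\partial_i\partial_jR+c_3\,\partial_iR\,\partial_jR\big).
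\end{equation}
For a fixed power of $q$ and a fixed degree, $R(z)$ is a polynomial in $z$ and the sum is finite. The coefficients of $R(0)$ are power series by Proposition~\ref{structure}. Induction on $k$ in \eqref{heat} shows that the coefficient of $z^k$ in $R(z)$ is a power series in the ideal $(c_3,c_4)$ for every $k\geq1$. Thus $R(1)=R(0)+O(\eps^2)$.

(b) By (a), we need only the parts of $\Res F_{\cS}^n$ and $\Res F_{\cV}^n$ that are linear in $m$ and $w$. Set
\[
\beta=\binom{-nr-1}{nN-1},\qquad\mu=c_1(\alpha)+\frac rNc_1(E).
\]
The linear part of $\Res F_{\cS}^n$ is
\[
-nc_1(\alpha)\binom{-nr-1}{nN-1}+nc_1(E)\binom{-nr}{nN}=-n\beta\mu.
\]
The substitution $y=e^x$ shows that the constant term of $\Res F_{\cV}^n$ is
\[
\Res_{y=1}\frac{y^{nr+nN-1}}{(y-1)^{nN}}=\binom{nr+nN-1}{nN-1}=(-1)^{nN-1}\beta.
\]
Moreover, $\Res F_{\cV}^n$ depends on $w$ only through the factor $e^{nc_1(\alpha)}$. It is symmetric in the $m_a$, and translating every $m_a$ by $t$ multiplies it by $e^{nrt}$. Its linear part is therefore $(-1)^{nN-1}n\beta\mu$. This proves (b).

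(c) Write the two series as $\exp(CR)$ and $\exp(CR')$. The degree $0$ part of the $q^n$-coefficient of their difference is $\sum_{j=1}^nC^jG_j$, where $G_j$ is the degree $j$ part of the $q^n$-coefficient of $(R^j-(R')^j)/j!$. Each $G_j$ is a polynomial by (a), and $G_1=0$ by (b). So we may take
\[
\Phi_n=\sum_{j=2}^nc_3^{j-2}c_4^{n-j}G_j.\qedhere
\]
\end{proof}

\section{A contour integral}\label{seccontour}

\subsection{Notation}

We treat two cases together.
\begin{itemize}
\item In the \emph{additive case}, $[x]=x$ and $\Gamma=\ii\R$.
\item In the \emph{multiplicative case}, $[x]=e^{x/2}-e^{-x/2}$ and $\Gamma=\ii\R/2\pi\ii\Z$.
\end{itemize}
The contour $\Gamma$ is oriented downwards. For a bundle $\mathcal G$, let $[\mathcal G]$ be the product of $[x]$ over its Chern roots. Set
\[
A=\frac{\prod_{k<d}[-\kappa_k]}{\prod_{k\leq d}[-\eps_k]},\qquad
\xi(x)=[x]^2\,\frac{\prod_{k<d}[x-\kappa_k][x+\kappa_k]}{\prod_{k\leq d}[x-\eps_k][x+\eps_k]}.
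\]
The function $\xi$ is even and tends to $1$ at infinity. In the additive case, $A$ restricts to $C$ on $\operatorname{Lie}T$.

Let $g$ be a meromorphic function on $\C$ with no pole in the half-plane $\re x\geq0$, and put $F=g/\prod_a[x-m_a]$. Define
\begin{equation}\label{Jdef}
J_n(F;m)=\int_{\cN_n}[\Ob]\,\frac{e(T\cN_n)}{[T\cN_n]}\prod_{i=1}^ng(x_i)
\end{equation}
by $\widetilde T$-equivariant localization. This is a meromorphic function of $\eps$ and $m$. We allow $N=0$, in which case $\cN_n$ is empty for $n>0$.

By Lemma~\ref{poles}(a), the homogeneous components of $J_n$ at the origin can be restricted to $\operatorname{Lie}T$. In the additive case, the result is the virtual integral of $\prod g(x_i)$. In the multiplicative case, if $F=G(e^x)/\prod_a(1-e^{m_a-x})$, then by \eqref{RR} the result is $\chi^{\vir}$ of the class with Chern character $\prod G(e^{x_i})$.

\subsection{The integral formula}

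In the additive case, we say that $F$ \emph{decays} if $F=O(|x|^{-2})$ in the right half-plane. In the multiplicative case, we require $F$ to be $2\pi\ii$-periodic and to tend to $0$ as $\re x\to+\infty$.

\begin{Proposition}\label{contour}
Suppose that $F$ decays, and that $\re\eps_k>0$ and $\re m_a>0$ for all $k$ and $a$. Then
\begin{equation}\label{integral}
J_n(F;m)=\frac{A^n}{n!}\int_{\Gamma^n}\prod_{i<j}\xi(x_i-x_j)\prod_{i=1}^nF(x_i)\frac{dx_i}{2\pi\ii}.
\end{equation}
\end{Proposition}

\begin{proof}
We use induction on $n$, for all $N$ and $g$ at once. The case $n=0$ is trivial. The right-hand side is holomorphic on the stated domain, so it suffices to work near the point $\eps_k=1$, $m_a=1/2$, with the $m_a$ distinct.

For $S\subset\{1,\dots,N\}$, define
\begin{gather*}
A_S=A^{|S|}\prod_{a\in S}\Res_{x=m_a}F\prod_{\substack{a,b\in S\\a<b}}\xi(m_a-m_b),\\
F_S(x)=F(x+1)\prod_{a\in S}\xi(x+1-m_a).
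\end{gather*}
Let $m_S$ be the list of the $d|S|$ numbers $m_a+\eps_k-1$ with $a\in S$. These are close to $1/2$, and they account for all poles of $F_S$ in $\re x\geq-1/4$. The function $F_S$ decays. We show that both sides of \eqref{integral} satisfy
\begin{equation}\label{recursion}
J_n(F;m)=\sum_{1\leq|S|\leq n}A_S\,J_{n-|S|}(F_S;m_S).
\end{equation}

\emph{The right-hand side.} Move the contours from $\Gamma$ to $\Gamma+3/4$, one at a time. Throughout, $|\re(x_i-x_j)|\leq3/4$, so no pole of $\xi$ is met. The only poles crossed are $x_i=m_a$. Since $\xi(0)=0$, each $m_a$ is used by at most one variable.

A subset $S$ of the poles can be assigned to variables in $n!/(n-|S|)!$ ways. After the remaining variables are translated together to $\Gamma+1$, the nonempty subsets give the terms of \eqref{recursion}. For $S=\varnothing$, all variables can be translated together arbitrarily far to the right. This term vanishes because $F$ decays.

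\emph{The left-hand side.} Localize with respect to the subgroup $\C^*\subset\widetilde T$ that scales all the $X_k$ equally and fixes $W$. Its fixed points are graded spaces $Q=\bigoplus_{j\geq0}Q_j$ with surjections
\[
W\twoheadrightarrow Q_0,\qquad Q_j\otimes U\twoheadrightarrow Q_{j+1}.
\]
Each fixed component is a tower of Grassmann bundles, and so is compact. At $\eps_k=1$, $m_a=1/2$, its tangent weights vanish, its normal weights are nonzero integers, and the weights of $Q$ are positive. Thus $J_n$ is holomorphic near this point, including where framing weights coincide.

Now localize on the Grassmannian of quotients $Q_0$, whose fixed points are the coordinate quotients $W_S$ with $S\neq\varnothing$. Write $Q=W_S+Q'$. The fiber over $W_S$ is the $\C^*$-fixed locus of $\cN'=\cN_{n-|S|}(W_S\otimes U)$, with tautological bundle $Q'$ and obstruction bundle $\Ob'$. On this fiber,
\begin{align*}
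(T\cN_n-\Ob)-(T\cN'-\Ob')={}&W^\vee W_S+(U^\vee-1-K^\vee)W_S^\vee W_S\\
&+(W^\vee-W_S^\vee U^\vee)Q'\\
&+(U^\vee-1-K^\vee)\big(W_S^\vee Q'+(Q')^\vee W_S\big).
\end{align*}
The first line on the right, together with $\prod_{a\in S}g(m_a)$, contributes $A_S$. For each Chern root $y$ of $Q'$, the other two lines and $g(y)$ contribute
\[
F(y)\prod_{a\in S}\xi(y-m_a)\prod_{a\in S}\prod_{k\leq d}[y-m_a-\eps_k].
\]
This is the numerator of $F_S(y-1)$ for the framing weights $m_S$. Translating all framing weights of $\cN'$ by $-1$ translates the roots $y$ by $-1$, and leaves $T\cN'$ and $\Ob'$ unchanged. This proves \eqref{recursion}.
\end{proof}

\subsection{Specialization}

\subsubsection{Reflection}

As $\xi$ is even, the right-hand side of \eqref{integral} is unchanged when $F(x)$ is replaced by $F(-x)$.

\begin{proof}[Proof of Theorem~\ref{symmetry}]
Work in the additive case, with $\re m_a>0$ and $\re w_b>0$. The function
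\[
F_{E,V}(x)=\frac1{\prod_a(x-m_a)\prod_b(1+x+w_b)}
\]
decays because $N+r\geq2$, and
\[
F_{E,V}(-1-x)=(-1)^{N+r}F_{V,E}(x).
\]
It has no pole in the strip $-1\leq\re x\leq0$. We may thus translate all variables in \eqref{integral} together by $-1$ and then reflect, which gives
\[
J_n(F_{E,V};m)=(-1)^{n(N+r)}J_n(F_{V,E};w).
\]
This is an identity of rational functions. Expanding it in homogeneous components and restricting to $\operatorname{Lie}T$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ksymmetry} and~\ref{lowrank}(b)]
Work in the multiplicative case, again with $\re m_a>0$ and $\re w_b>0$. Set
\[
F_{E,V,k}(x)=\frac{e^{-kx}}{\prod_a(1-e^{m_a-x})\prod_b(1-e^{x+w_b})}.
\]
Then $F_{E,V,k}(-x)=F_{V,E,-k}(x)$. Both functions decay when $-r<k<N$, so
\[
J_n(F_{E,V,k};m)=J_n(F_{V,E,-k};w).
\]
Replace each $e^{w_b}$ by $ye^{w_b}$, expand at $y=0$, and restrict the coefficients to $\operatorname{Lie}T$. The left-hand side becomes
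\[
\sum_{j\geq0}y^j\chi^{\vir}\big(\Quot_Y(E,n),\Sym^jV^{[n]}\otimes(\det Q)^{-k}\big).
\]
On the right-hand side, scaling the framing by $y$ scales $Q$ by $y$, and we obtain
\[
\sum_{j\geq0}y^{j+nk}\chi^{\vir}\big(\Quot_Y(V,n),\Sym^jE^{[n]}\otimes(\det Q)^{k}\big).
\]
Theorem~\ref{ksymmetry} follows.

The same argument with $V=0$ gives $\chi^{\vir}(\Quot_Y(E,n),(\det Q)^{-k})=0$ for $n>0$ and $0<k<N$. For $V$ of rank $r$, the line bundle $\det(-V^{[n]})$ is $(\det Q)^{-r}$ times a character. This proves Theorem~\ref{lowrank}(b).
\end{proof}

\subsubsection{Connected graphs}\label{secconnected}

We now prove Proposition~\ref{structure}, working in the additive case. The following lemma bounds the denominators produced by the cycles of a graph.

\begin{Lemma}\label{trees}
Let $G$ be a connected simple graph on $\{1,\dots,n\}$ with $|G|$ edges. To each edge $e=ij$, attach a form $\ell_e=x_i-x_j-\eta_e$ with $\eta_e\in\{\pm\eps_1,\dots,\pm\eps_d\}$. Then $\prod_e\ell_e^{-1}$ is a finite sum of terms
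\[
\pm\frac1D\prod_{e\in G'}\ell_e^{-\nu_e},
\]
where $G'$ is a spanning tree, each $\nu_e\geq1$, and $D$ is a product of at most $|G|-n+1$ nonzero linear forms in $\eps$.
\end{Lemma}

\begin{proof}
Order the edges. Suppose that the support of a monomial $\prod\ell_e^{-\nu_e}$ contains a cycle. With suitable signs, the sum $\omega=\sum\pm\ell_e$ over this cycle is a linear form in $\eps$ alone.

If $\omega\neq0$, multiply the monomial by $1=\sum\pm\ell_e/\omega$. This lowers $\sum\nu_e$ by one. If $\omega=0$, let $e_0$ be the first edge of the cycle, and multiply by $1=\sum_{e\neq e_0}\pm\ell_e/\ell_{e_0}$. This preserves $\sum\nu_e$ and increases $(\nu_e)$ lexicographically. The process therefore terminates.

Each step removes at most one edge from the support, and that edge lies on a cycle. So the final supports are spanning trees, for which $\sum\nu_e\geq n-1$. Hence steps of the first kind occur at most $|G|-n+1$ times in each term.
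\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
Let $\widetilde L_n$ be the $q^n$-coefficient of $\log\sum_kJ_k(F;m)q^k$. By Lemma~\ref{poles}(a), it restricts to the $q^n$-coefficient $L_n$ of $\log Z_f$. By Lemma~\ref{poles}(b), every homogeneous component of $L_n$ is symmetric in $\eps$, is divisible by $c_{d-1}$, and has poles only along the hyperplanes $\eps_k=0$. Since $\cN_1=\mathbb P^{N-1}\times Y$, we have $L_1=C\Res F$.

Each component depends polynomially on finitely many $\tau_j$. In Steps~1 and~2 it therefore suffices to consider
\[
f(x)=\prod_{b=1}^l(1+v_bx)^{-1},\qquad l\geq2,\quad0<v_b<1,
\]
because the resulting points $(\tau_1,\dots,\tau_l)$ are Zariski dense. For such $f$, the function $F$ decays. Write each factor $\xi$ in \eqref{integral} as $1+(\xi-1)$. The exponential formula gives
\begin{equation}\label{mayer}
\widetilde L_n=\frac{A^n}{n!}\sum_G\int_{\Gamma^n}\prod_{ij\in G}\big(\xi(x_i-x_j)-1\big)\prod_{i=1}^nF(x_i)\frac{dx_i}{2\pi\ii},
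\end{equation}
where $G$ runs over the connected simple graphs on $\{1,\dots,n\}$.

\smallskip
\emph{Step 1: the poles are simple.} Let $\Pi\subset\operatorname{Lie}T$ be the hyperplane $\eps_d=0$. We measure orders of rational functions on $\operatorname{Lie}\widetilde T$ by powers of the ideal of $\Pi$. The function $A$ has order $-1$. We have
\[
\xi(x)-1=\sum_{k=1}^db_k\Big(\frac1{x-\eps_k}-\frac1{x+\eps_k}\Big),\qquad
b_k=\frac{\eps_k\prod_{j<d}(\eps_k^2-\kappa_j^2)}{2\prod_{j\neq k}(\eps_k^2-\eps_j^2)}.
\]
The numerator of each $b_k$ is divisible by $\eps_d$, and the denominator does not vanish identically on $\Pi$. So $b_k$ has order at least $1$.

By Lemma~\ref{trees}, the summand of \eqref{mayer} indexed by $G$, including the factor $A^n$, is a linear combination of integrals
\begin{equation}\label{treeint}
\int_{\Gamma^n}\prod_{e\in G'}\ell_e^{-\nu_e}\prod_iF(x_i)\,dx_i.
\end{equation}
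The coefficients are homogeneous rational functions of $\eps$, of order at least
\[
-n+|G|-(|G|-n+1)=-1.
\]

Each integral \eqref{treeint} extends holomorphically to $\eps=m=0$. Indeed, as $G'$ is a tree, there are $\theta_i\in(-1,0)$ such that $\theta_i-\theta_j$ and $\re\eta_e$ have opposite signs for every edge $e=ij$ of $G'$. Moving the $i$-th contour to $\Gamma+t\theta_i$, for $0\leq t\leq1$, crosses no pole. On the final contour, the integrand is holomorphic for all small $\eps$ and $m$, with an integrable bound.

Thus every homogeneous component of $\widetilde L_n$ has order at least $-1$ along $\Pi$. Restriction to $\operatorname{Lie}T$ cannot lower the order of its numerator. By Lemma~\ref{poles}(a), restriction preserves the order of each linear factor of its denominator. Hence $L_n$ has at most a simple pole along $\eps_d=0$, and by symmetry along every $\eps_k=0$. It follows that $R_n=L_n/C$ is a power series.

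\smallskip
\emph{Step 2: the leading term.} Let $d=4$. In \eqref{mayer}, fix $m$, replace $\eps$ by $t\eps$ with $t>0$, and substitute $x_i=x_1+ty_i$ for $i\geq2$, with $y_1=0$. The factor $A^n$ is multiplied by $t^{-n}$ and the measure by $t^{n-1}$. The edge factors become $\xi(y_i-y_j)-1$, independently of $t$.

Both $\xi-1$ and $F$ are bounded and integrable on $\Gamma$. Since $G$ has a spanning tree, the product of the edge factors is integrable in $y_2,\dots,y_n$. Dominated convergence gives
\[
\lim_{t\to0}t\,\widetilde L_n(t\eps,m)=\gamma_n(\eps)\int_\Gamma F(x)^n\frac{dx}{2\pi\ii}=\gamma_n(\eps)\Res F^n,
\]
where $\gamma_n$ does not depend on $N$, $m$ or $f$. So the part of $\widetilde L_n$ of degree $-1$ in $\eps$ is $\gamma_n\Res F^n$. In particular, $\gamma_n$ is rational and can be restricted to $\operatorname{Lie}T$. We obtain $R_n|_{\eps=0}=a_n\Res F^n$ with $a_n=\gamma_n/C$. The left-hand side does not involve $\eps$, so $a_n$ is a constant.

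The part of $R_n$ that is linear in $\eps$ is symmetric, and therefore vanishes as $\sum\eps_k=0$. Thus
\[
R_n=a_n\Res F^n+O(\eps^2),\qquad a_1=1.
\]

\smallskip
\emph{Step 3: the constants.} Take $N=1$, $m_1=0$ and $f=1+x$. Then $\Res F^n=n$. The coefficients of $Z_f$ have no component of positive degree, so $R_n$ has degree at most $1$. Hence
\[
Z_f(q)=\exp\Big(C\sum_{n\geq1}na_nq^n\Big).
\]
On the other hand, for suitable orientations of $\mathcal E$ and any equivariant line bundle $L$,
\begin{equation}\label{CK}
\sum_{n\geq0}q^n\int_{[\Quot_{\C^4}(\cO,n)]^{\vir}}c_n\big(L^{[n]}\big)=M(-q)^{Cc_1(L)}.
\end{equation}
This formula of Cao and Kool \cite{CK} is the cohomological limit \cite[Appendix~A]{CKM} of the rank one case of the main theorem of \cite{KR}.

As $\cN_n$ is connected, those orientations differ from ours by one sign for each $n$. Setting $c_1(L)=1$ in \eqref{CK}, we find that the $q^n$-coefficients of $Z_f(q)$ and $M(q)^C$ agree up to sign. Both are polynomials in $C$ with leading term $C^n/n!$, so they are equal. Therefore $a_n=\sigma_2(n)/n^2$.
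\end{proof}

\subsubsection{Reduced invariants}\label{secred}

Let $Y=\C^2$ and $E=\cO_Y$, with $m_1=0$. The \emph{reduced} Segre and Verlinde series are the restrictions of $(\cS_Y-1)/c_1(Y)$ and $(\cV_Y-1)/c_1(Y)$ to $\eps_1=-\eps_2=\lambda$. Write the degree $0$ parts of their $q^n$-coefficients as
\[
\mathsf A_0+\frac{\mathsf A_1c_1(-\alpha)^2+\mathsf A_2c_2(-\alpha)}{\lambda^2}
\qquad\text{and}\qquad
\mathsf B_0+\frac{\mathsf B_1c_1(\alpha)^2}{\lambda^2}.
\]

\begin{Proposition}\label{reduced}
For all $r\in\Z$ and $n\geq1$,
\[
\mathsf A_0=\frac{r(nr+n+2)}{12}\,\mathsf A_1,\qquad
\mathsf B_0=\frac16\Big(\binom{r+1}2(n-1)-1\Big)\mathsf B_1.
\]
\end{Proposition}

These identities are conjectured in \cite[Section~1.2.4]{BH}, the first for $r<-1$. The first holds as stated only when the expansion uses the Chern classes of $-\alpha$, as above. With the Chern classes of $\alpha$, its right-hand side acquires a factor $(n-1)/(n+1)$.

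\begin{proof}
The virtual tangent class is the tangent bundle of the Hilbert scheme minus $Q^\vee\otimes\wedge^2U^\vee$. At a partition, each diagonal box contributes a multiple of $c_1(Y)$ to the Euler class of the latter bundle. So only hooks contribute to the reduced series.

Put $\{a\}!=\prod_{j=1}^a[j\lambda]$. For the hook with arm $a$ and leg $b$, where $a+b=n-1$, the tangent space gives the denominator $(-1)^n[n\lambda]^2(\{a\}!\{b\}!)^2$. The remaining obstruction weights give the numerator $(-1)^a\{a\}!\{b\}!$. In the notation of \eqref{Jdef}, the reduced invariant is therefore
\begin{equation}\label{hooks}
-\frac1{[n\lambda]^2}\sum_{a+b=n-1}\frac{(-1)^b\prod_{j=-b}^ag(j\lambda)}{\{a\}!\,\{b\}!}
=-\frac1{[n\lambda]^2}\sum_{b=0}^{n-1}\Res_{x=-b\lambda}\prod_{j=0}^{n-1}F(x+j\lambda).
\end{equation}

For $F=F_{\cV}$ in the multiplicative case, the $q$-binomial theorem evaluates \eqref{hooks} as
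\[
-\frac{e^{nc_1(\alpha)}}{[n\lambda]^2}\prod_{j=1}^{n-1}\frac{[(nr+j)\lambda]}{[j\lambda]}.
\]
Using $[x]=x(1+x^2/24+\cdots)$, we obtain
\[
\mathsf B_1=-\frac12\binom{nr+n-1}{n-1},\qquad
\mathsf B_0=-\frac{(n-1)r(r+1)-2}{24}\binom{nr+n-1}{n-1}.
\]

For $F=F_{\cS}$ in the additive case, translate $x$ so that the shifts $j\lambda$ are symmetric about $0$. The part of the product in \eqref{hooks} that is quadratic in $\lambda$ and $w$ is then $x^{-n}(1+x)^{-nr}$ times
\[
\frac{\binom n2c_1(-\alpha)^2+nc_2(-\alpha)}{(1+x)^2}+\frac{n(n^2-1)\lambda^2}{24}\Big(\frac1{x^2}+\frac r{(1+x)^2}\Big).
\]
Taking the residue at $x=0$ gives
\[
\mathsf A_1=-\frac{n-1}{2n}\binom{-nr-2}{n-1},\qquad
\mathsf A_0=-\frac{(n-1)r(nr+n+2)}{24n}\binom{-nr-2}{n-1}.\qedhere
\]
\end{proof}

\end{document}
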